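\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,tikz}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\title{\textsc{\bfseries Counterexamples to Woodall's conjecture\\ for infinite digraphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Woodall's conjecture on packing dijoins fails for infinite digraphs. For every integer $k\geq 3$ we construct a locally finite digraph whose smallest dicut has $k$ arcs, but which has at most $\lfloor k/2\rfloor+1$ disjoint dijoins. For $k=3$ the example is planar and cubic. The fractional form of the conjecture, which is a theorem for finite digraphs, fails in the same examples.

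This answers a question of Gollin, Heuer, and Stavropoulos for the class of all dicuts, and determines for which sizes of the smallest dicut the conjecture holds in arbitrary digraphs.
\end{abstract}

\section{Introduction}

Min--max theorems often come in pairs, in which the objects being packed and the objects being used to cover change places. For instance, Menger's theorem packs paths and covers them with a cut, while a simple argument with distances packs cuts and covers them with a path. For directed cuts, only one half of the pair is known.

All our digraphs are weakly connected, and may have parallel arcs. For a set $W$ of vertices, write $\delta^-(W)$ for the set of arcs entering $W$ and $\delta^+(W)$ for the set of arcs leaving it. If $W$ is non-empty and proper and $\delta^+(W)=\varnothing$, then $\delta^-(W)$ is a \emph{dicut}. A \emph{dijoin} is a set of arcs which meets every dicut. For a digraph $D$ which has a dicut, let $\tau(D)$ be the least size of one.

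Lucchesi and Younger \cite{LY} proved that, in a finite digraph, the largest number of disjoint dicuts is the least size of a dijoin. Woodall \cite{Woo} proposed the companion statement.

\begin{conjecture}\label{conj:woodall}
Every finite digraph $D$ with a dicut has $\tau(D)$ disjoint dijoins.
\end{conjecture}

Schrijver \cite{Sch80} disproved the capacitated version, which had been suggested by Edmonds and Giles \cite{EG}, but there is a good deal of evidence for Conjecture~\ref{conj:woodall} itself. Its fractional relaxation follows from the Lucchesi--Younger theorem and a theorem of Lehman \cite{Leh}. Abdi, Cornu\'ejols, and Zlatin \cite{ACZ} showed that there is always a dijoin whose complement has at least $\tau(D)-1$ arcs in every dicut, and Cornu\'ejols, Liu, and Ravi \cite{CLR} found $\lfloor\tau(D)/6\rfloor$ disjoint dijoins.

The study of these problems in infinite digraphs was taken up by Gollin and Heuer \cite{GH} for the Lucchesi--Younger theorem, and by Gollin, Heuer, and Stavropoulos \cite{GHS} for Woodall's conjecture. The latter authors asked for which classes of dicuts, in finite or infinite digraphs, the largest number of disjoint sets meeting every member of the class equals the size of its smallest member. They proved this for nested classes of finite dicuts, for the class of dicuts of minimum size, and for classes of infinite dibonds (a \emph{dibond} is an inclusion-minimal dicut). None of these results covers the class in Woodall's own statement, and to our knowledge this case has remained open.

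\begin{question}\label{q:infinite}
Does every digraph $D$ with a dicut, whether finite or infinite, have $\tau(D)$ disjoint dijoins?
\end{question}

We answer Question~\ref{q:infinite} in the negative, beginning with the smallest possible value of $\tau$.

\begin{theorem}\label{thm:cubic}
There is a countable planar cubic digraph $D$, in which every vertex is a source or a sink, such that $\tau(D)=3$ but $D$ does not have three disjoint dijoins.
\end{theorem}

For larger $\tau$, about half of the expected dijoins can be missing.

\begin{theorem}\label{thm:half}
For every integer $k\geq3$ there is a countable digraph $D$ of bounded degree with $\tau(D)=k$, in which every dijoin contains at least $k/2$ arcs of some dicut of size $k$. In particular, $D$ has at most $\lfloor k/2\rfloor+1$ disjoint dijoins.
\end{theorem}

Thus the theorem of Abdi, Cornu\'ejols, and Zlatin does not extend to infinite digraphs. Neither does the fractional relaxation.

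\begin{corollary}\label{cor:fractional}
In the digraph of Theorem~\ref{thm:half}, no random dijoin contains each arc with probability at most $1/k$.
\end{corollary}

Together with known results, Theorem~\ref{thm:half} also decides Question~\ref{q:infinite} for each value of $\tau$ separately.

\begin{corollary}\label{cor:cardinals}
Let $\kappa\geq1$ be a cardinal. Every digraph $D$ with $\tau(D)=\kappa$ has $\kappa$ disjoint dijoins if and only if $\kappa\leq2$ or $\kappa$ is infinite.
\end{corollary}

Our examples are necessarily infinite, and we make no progress on Conjecture~\ref{conj:woodall} as originally stated.

Our gadget resembles one in the counterexamples of Hollom and Randall Shaw \cite{HRS} on strongly maximal matchings. They simulate a large hyperedge by a chain of small edges, alternately `outer' and `inner', so that a choice which must be made all at once is enforced by local constraints. This lets them import a counterexample from a more permissive setting. Our permissive setting is Woodall's problem with some arcs of one dijoin prescribed in advance, and the counterexamples there are finite; we give them in Section~\ref{subsec:templates}. Our chain, described in Section~\ref{sec:gadget}, is a path of alternating direction, which a dijoin can cross only by containing all of its outer arcs or all of its inner arcs.

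To make a dijoin cross such a chain, we insert the gadget into itself recursively and look at the deepest level reached by a finite path. This device goes back to Aharoni and Thomassen \cite{AT}, who used it to obstruct packings of spanning trees; see also Jo\'o \cite{Joo} for a related self-similar digraph.

\subsection{Finite counterexamples with prescribed arcs}\label{subsec:templates}

Paths and cycles are always taken in the underlying undirected graph. The arcs of a cycle $C$ fall into two classes $C^+$ and $C^-$, according to which way round $C$ they point. A \emph{$k$-template} is a finite digraph $Q$ together with a cycle $C$ in $Q$, of length at least three, such that
\begin{enumerate}
\item[(T1)] the in-degree and out-degree of each vertex are congruent modulo $k$;
\item[(T2)] every dijoin of $Q$ which contains $C^+$ or $C^-$ has at least $k/2$ arcs in some dicut of size $k$.
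\end{enumerate}
Applying (T2) to the set of all arcs shows that $Q$ has a dicut of size $k$. In both templates below, the arcs of $C$ alternate between $C^+$ and $C^-$.

\begin{lemma}\label{lem:cube}
Direct each edge of the cube on $\{0,1\}^3$ from its end of even weight to its end of odd weight, and let $C$ be the hexagon avoiding $000$ and $111$. This is a $3$-template.
\end{lemma}

\begin{proof}
Every vertex is a source or a sink of degree three, which gives (T1). A dijoin $J$ contains an arc leaving the source $000$. The head $v$ of this arc is a sink on $C$, so the dicut $\delta^-(\{v\})$ consists of this arc, one arc of $C^+$, and one arc of $C^-$. If $J$ contains $C^+$ or $C^-$, it therefore has two of these three arcs.
\end{proof}

\begin{lemma}\label{lem:template}
There is a $k$-template for every $k\geq3$.
\end{lemma}

\begin{proof}
Let $m=\lfloor(k-1)/2\rfloor$, so that $k-2m\in\{1,2\}$. Start with a cycle $C$ of length $2km$ whose arcs alternate in direction. Let $Y$ be the set of its $km$ sources, and partition its $km$ sinks into sets $X_1,\dots,X_k$ of size $m$. Now add new vertices $g,h,c_1,\dots,c_k$ and the following arcs:
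\begin{itemize}
\item two arcs from $g$ to each vertex of $Y$;
\item for each $i$, two arcs from each vertex of $X_i$ to $c_i$;
\item for each $i$, exactly $k-2m$ arcs from $h$ to $c_i$.
\end{itemize}
The resulting digraph $Q$ is weakly connected. Each vertex of $C$ has in-degree and out-degree two, each $c_i$ is a sink of degree $k$, and $g$ and $h$ are sources of degrees $2km$ and $k(k-2m)$. So (T1) holds.

No arc leaves $X_i\cup\{c_i\}$, so $B_i=\delta^-(X_i\cup\{c_i\})$ is a dicut. It consists of $m$ arcs of $C^+$, a further $m$ arcs of $C^-$, and the $k-2m$ arcs from $h$ to $c_i$, and so has size $k$. A dijoin $J$ contains an arc leaving $h$, say one with head $c_i$. If $J$ also contains $C^+$ or $C^-$, then $|J\cap B_i|\geq m+1=\lceil k/2\rceil$, which gives (T2).
\end{proof}

\section{The gadget}\label{sec:gadget}

Fix a $k$-template $(Q,C)$ and an arc $e$ of $C$, with tail $y$ and head $x$. By symmetry we may assume that $e\in C^+$.

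Let $a$ be an arc from $s$ to $t$ in some digraph. To \emph{replace $a$ by a gadget}, we delete $a$, add a new copy of $Q-e$, and add two arcs $sx_a$ and $y_at$, called the \emph{links}. Here $v_a$ denotes the copy of a vertex $v$ of $Q$, and we write $V_a$ for the set of new vertices.

The two links and the copy of $C-e$ form a path from $s$ to $t$, which we call the \emph{spine}. Its \emph{outer arcs} are the links and the copies of the arcs of $C^+\setminus\{e\}$, and its \emph{inner arcs} are the copies of the arcs of $C^-$. The outer arcs point towards $t$ along the spine, and the inner arcs point towards $s$. All arcs of the gadget which are not on the spine are \emph{pending}; see Figure~\ref{fig:gadget}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,scale=1.3,
  v/.style={circle,draw,inner sep=2pt},
  w/.style={circle,draw,fill,inner sep=2pt}]
\node[w,label=above:$s$] (n0) at (0,0) {};
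\node[v,label=below:$x_a$] (n1) at (1,0) {};
\foreach \i in {2,3,4,5} \node[v] (n\i) at (\i,0) {};
\node[v,label=above:$y_a$] (n6) at (6,0) {};
\node[w,label=above:$t$] (n7) at (7,0) {};
\node[v] (p) at (3,1.1) {};
\node[v] (q) at (4,-1.1) {};
\foreach \i/\j in {0/1,2/3,4/5,6/7} \draw[->,thick] (n\i)--(n\j);
\foreach \i/\j in {2/1,4/3,6/5} \draw[->,thick,red] (n\i)--(n\j);
\foreach \i in {1,3,5} \draw[->,dashed] (p)--(n\i);
\foreach \i in {2,4,6} \draw[->,dashed] (n\i)--(q);
\end{tikzpicture}
\caption{The gadget obtained from the cube. Outer arcs are solid black, inner arcs are red, and pending arcs are dashed.}\label{fig:gadget}
\end{figure}

Let $D_0$ be a copy of $Q$ in which every arc is declared pending. For $n\geq1$, obtain $D_n$ from $D_{n-1}$ by replacing every pending arc by a gadget. These gadgets have \emph{level} $n$, and their pending arcs are the pending arcs of $D_n$. Finally, let $D=D(Q,C)$ have vertex set $\bigcup_n V(D_n)$, and let its arcs be the arcs of all the spines.

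For an arc $a$ which is pending at some stage, let $S_a$ be the set of all vertices created from $a$. That is, $S_a$ is the union of $V_a$ and the sets $S_b$ for the pending arcs $b$ of the gadget on $a$. We record the basic properties of the construction.

\begin{lemma}\label{lem:basic}
The following hold for every arc $a$ which is pending at some stage.
\begin{enumerate}
\item[(i)] The only arcs of $D$ with exactly one end in $S_a$ are the two links of $a$.
\item[(ii)] The only arcs of $D$ with both ends in $V_a$ are those of the copy of $C-e$.
\item[(iii)] Both $D[S_a]$ and $D$ are weakly connected.
\end{enumerate}
Moreover, every vertex of $D_n$ or of $D$ has the same in-degree and out-degree as the vertex of $Q$ of which it is a copy.
\end{lemma}

\begin{proof}
Parts (i) and (ii) are immediate from the definition. For (iii), note that $Q-e$ is weakly connected, as $e$ lies on a cycle. Each pending arc $b$ of the gadget on $a$ has its ends joined in $D[S_a]$ by the spine of $b$, so $V_a$ lies in one component of $D[S_a]$. The same holds for every gadget created from $a$, and each of these is joined by its links to the gadget from which it arose. Induction on the level shows that $D[S_a]$ is connected. The argument for $D$ is the same, starting from $D_0$.

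For the last statement, the links take the place of $a$ at $s$ and $t$, and of $e$ at $x_a$ and $y_a$, with the same directions.
\end{proof}

\section{Proofs}

Throughout this section, $(Q,C)$ is a $k$-template and $D=D(Q,C)$. We study the dicuts of $D$ in Section~\ref{subsec:dicuts} and its dijoins in Section~\ref{subsec:dijoins}. The theorems and their corollaries are then deduced in Sections~\ref{subsec:theorems} and~\ref{subsec:corollaries}.

\subsection{Dicuts}\label{subsec:dicuts}

We first check that the recursion creates no small dicut.

\begin{lemma}\label{lem:size}
Every finite dicut of $D$ is a dicut of $D_n$ for some $n$, and its size is a positive multiple of $k$.
\end{lemma}

\begin{proof}
Let $B=\delta^-(W)$ be a finite dicut of $D$, where $\delta^+(W)=\varnothing$. It is non-empty, as $D$ is connected. Choose $n$ such that every arc of $B$ is an arc of $D_n$.

Let $a$ be a pending arc of $D_n$. The spine of $a$ joins the two ends of $a$ in $D$, and none of its arcs belongs to $D_n$. It therefore avoids $B$, and so the ends of $a$ are both in $W$ or both outside $W$. All other arcs of $D_n$ are arcs of $D$. Hence, in $D_n$, no arc leaves the set $W_n=W\cap V(D_n)$, and the arcs entering it are exactly those of $B$. Thus $B$ is a dicut of $D_n$, and
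\[
|B|=\sum_{v\in W_n}\bigl(d^-_{D_n}(v)-d^+_{D_n}(v)\bigr).
\]
Every term is divisible by $k$, by (T1) and Lemma~\ref{lem:basic}.
\end{proof}

We next show that each gadget simulates all the dicuts of $Q$. For the gadget on an arc $a$ from $s$ to $t$, define an injection $\lambda_a$ from the arcs of $Q$ to the arcs of $D$ as follows.
\begin{itemize}
\item The arc $e$ is sent to the link $sx_a$.
\item Every other arc of $C$ is sent to its copy on the spine.
\item An arc not on $C$, from $u$ to $v$ say, has as its copy a pending arc $b$ from $u_a$ to $v_a$. It is sent to the link $y_bv_a$ of the gadget on $b$.
\end{itemize}

\begin{lemma}\label{lem:lift}
If $B$ is a dicut of $Q$, then $\lambda_a(B)$ is a dicut of $D$.
\end{lemma}

\begin{proof}
Write $B=\delta^-(W)$, where no arc of $Q$ leaves $W$. Define a map $\pi\colon V(D)\to V(Q)$ as follows. Put $\pi(v_a)=v$ for each vertex $v$ of $Q$. For each pending arc $b$ of the gadget on $a$, with tail $u_a$ say, send all of $S_b$ to $u$. Send every vertex outside $S_a$ to $y$.

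We claim that, for each arc $f$ of $Q$, the map $\pi$ sends the tail and head of $\lambda_a(f)$ to the tail and head of $f$, and that it identifies the two ends of every other arc of $D$. By Lemma~\ref{lem:basic}, there are four kinds of arc to consider.
\begin{itemize}
\item An arc inside some $S_b$, or with both ends outside $S_a$, has its ends identified.
\item A copy of an arc of $C-e$ is sent to that arc.
\item If $b$ is a pending arc from $u_a$ to $v_a$, then both ends of its link $u_ax_b$ are sent to $u$, while the tail and head of its link $y_bv_a$ are sent to $u$ and $v$.
\item Both ends of $y_at$ are sent to $y$, while the tail and head of $sx_a$ are sent to $y$ and $x$.
\end{itemize}
This proves the claim. It follows that no arc of $D$ leaves $\pi^{-1}(W)$, and that the arcs entering this set are exactly those of $\lambda_a(B)$.
\end{proof}

\subsection{Dijoins}\label{subsec:dijoins}

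The next lemma shows that every dijoin is forced to contain the prescribed arcs in some gadget. It is the only step which uses the infinite dicuts of $D$.

\begin{lemma}\label{lem:cross}
For every dijoin $J$ of $D$ there is a gadget, on an arc $a$ say, such that $J$ contains $\lambda_a(C^+)$ or $\lambda_a(C^-)$.
\end{lemma}

\begin{proof}
Call a walk \emph{admissible} if every arc which it traverses from head to tail belongs to $J$. Fix two distinct vertices $u,v$ of $D_0$, and let $W$ be the set of vertices which can be reached from $u$ by an admissible walk. No arc leaves $W$, and no arc of $J$ enters it. If $W$ were a proper subset of $V(D)$, then $\delta^-(W)$ would be a dicut avoiding $J$. So $W=V(D)$, and a shortest admissible walk from $u$ to $v$ is an admissible path $P$.

No arc of $D$ joins two vertices of $D_0$, so $P$ meets $V_a$ for some $a$. As $P$ is finite, we may choose such an $a$ whose gadget has the largest possible level. Then $P$ does not meet $S_a\setminus V_a$.

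Neither end of $P$ lies in $S_a$. By Lemma~\ref{lem:basic}(i), the path $P$ therefore enters $S_a$ through one link of $a$ and leaves it through the other. In between, it runs from $x_a$ to $y_a$, or from $y_a$ to $x_a$, within $V_a$. By Lemma~\ref{lem:basic}(ii), this part of $P$ is the copy of $C-e$. Hence $P$ traverses the whole spine of $a$.

If it does so from the tail of $a$ to the head of $a$, then it traverses every inner arc backwards, and so $\lambda_a(C^-)\subseteq J$. Otherwise it traverses every outer arc backwards, and so $\lambda_a(C^+)\subseteq J$.
\end{proof}

\subsection{The counterexamples}\label{subsec:theorems}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Let $(Q,C)$ be any $k$-template; one exists by Lemma~\ref{lem:template}. The digraph $D=D(Q,C)$ is countable, and by Lemma~\ref{lem:basic} it is weakly connected and has bounded degree. Every dicut of $D$ has at least $k$ arcs by Lemma~\ref{lem:size}. As $Q$ has a dicut of size $k$, so does $D$, by Lemma~\ref{lem:lift}. Thus $\tau(D)=k$.

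Let $J$ be a dijoin of $D$, and take $a$ as in Lemma~\ref{lem:cross}. By Lemma~\ref{lem:lift}, the set $\lambda_a^{-1}(J)$ is a dijoin of $Q$, and it contains $C^+$ or $C^-$. By (T2), it has at least $k/2$ arcs in some dicut $B$ of size $k$. So $\lambda_a(B)$ is a dicut of $D$ of size $k$, at least $k/2$ of whose arcs lie in $J$.

Finally, suppose that $J$ is one of $r$ disjoint dijoins. Each of the other $r-1$ contains an arc of $\lambda_a(B)\setminus J$, and this set has at most $\lfloor k/2\rfloor$ elements. Hence $r\leq\lfloor k/2\rfloor+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
Use the template of Lemma~\ref{lem:cube}. By the preceding proof, $\tau(D)=3$ and $D$ has at most two disjoint dijoins. By Lemma~\ref{lem:basic}, every vertex of $D$ is a source or a sink of degree three.

It remains to check planarity. The gadget has a plane drawing with $s$ and $t$ on the outer face, as in Figure~\ref{fig:gadget}. So we may pass from a plane drawing of $D_{n-1}$ to one of $D_n$ by drawing each new gadget in a thin neighbourhood of the arc it replaces. No vertex and no spine is ever moved, and so these drawings together give a plane drawing of $D$.
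\end{proof}

\subsection{Fractional packings and other cardinals}\label{subsec:corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:fractional}]
Suppose that $J$ is such a random dijoin, and let $B$ be a dicut of size $k$. Then $|J\cap B|$ is at least one and has expectation at most one, so it equals one almost surely. As $D$ has only countably many finite dicuts, almost surely $J$ meets every dicut of size $k$ exactly once. Since $k/2>1$, this contradicts Theorem~\ref{thm:half}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cardinals}]
For finite $\kappa\geq3$ we have $\lfloor\kappa/2\rfloor+1<\kappa$, so Theorem~\ref{thm:half} gives a counterexample. The remaining cases are known. For $\kappa=1$, take the set of all arcs.

For $\kappa=2$, the underlying graph has no bridge, as a bridge is a dicut of size one. It therefore has a strongly connected orientation, by Robbins' theorem \cite{Rob} as extended to infinite graphs by Egyed \cite{Egy}. The arcs of $D$ which agree with this orientation, and those which disagree with it, form two disjoint dijoins.

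For infinite $\kappa$, every dibond is infinite. Gollin, Heuer, and Stavropoulos \cite{GHS} proved that, for a class of infinite dibonds whose smallest member has size $\kappa$, there are $\kappa$ disjoint sets of arcs each meeting every member of the class. As every dicut contains a dibond, applying this to the class of all dibonds gives $\kappa$ disjoint dijoins.
\end{proof}

\section{Concluding remarks}

We end by explaining the role of infinite dicuts in our examples, and by raising two questions.

The digraph of Theorem~\ref{thm:cubic} does have three disjoint sets of arcs which meet every \emph{finite} dicut. To see this, properly $3$-colour the arcs of the cube $D_0$. Whenever an arc $a$ is replaced, colour its gadget using a proper $3$-colouring of the cube in which $e$ has the colour of $a$, and give this colour to both links. Each colour class is then a perfect matching of every $D_n$. Counting the sinks and sources on one side shows that a perfect matching has exactly one third of the arcs of each dicut of $D_n$, and Lemma~\ref{lem:size} completes the argument. In particular, our construction has no bearing on the infinite Lucchesi--Younger conjecture of \cite{GH}, which concerns finite dicuts only.

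A path crosses a cut alternately in the two directions, so a single spine can use up only about half of a dicut. Improving the constant in Theorem~\ref{thm:half} would therefore seem to need a further idea. In the other direction, the proof in \cite{CLR} rests on packing arborescences, which can fail in infinite digraphs \cite{AT}. We do not know the answer even to the following.

\begin{question}
Is there an integer $k$ such that every digraph $D$ with $\tau(D)\geq k$ has three disjoint dijoins?
\end{question}

By Theorem~\ref{thm:cubic}, any such $k$ is at least four. Finally, our recursion branches at every step, and so all our examples have continuum many ends.

\begin{question}
Assuming Conjecture~\ref{conj:woodall}, does every locally finite digraph $D$ with a dicut and only countably many ends have $\tau(D)$ disjoint dijoins?
\end{question}

\end{document}
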